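\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sH}{{\sf H}}
\newcommand{\sG}{{\sf G}}
\newcommand{\UT}{{\sf UT}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Upper tails of regular subgraph counts]{A short proof of the upper tail large deviations for regular subgraph counts in the localized regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sH$ be a connected $\Delta$-regular graph on $h$ vertices. Basak and Basu found the large deviation rate of the event that the number of copies of $\sH$ in $\G(n,p)$ exceeds its mean by a constant factor, for $p\ll1$ and $np^{\Delta/2}\gg(\log n)^{1/(h-2)}$. We give a short proof of their theorem. It includes the range $p\gg n^{-1/\Delta}$, which they took from earlier work, and it uses no outside results beyond H\"older's inequality and Hall's theorem. The main step is an asymptotically sharp bound on the number of copies of $\sH$ in a graph in terms of the total amount by which its degrees exceed $\Delta$.
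\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\G(n,p)$ be the Erd\H{o}s--R\'enyi graph on $[n]:=\{1,\dots,n\}$, and let $\sH$ be a fixed connected $\Delta$-regular graph with $h$ vertices. The upper tail problem asks how unlikely it is that $\G(n,p)$ has a constant factor more copies of $\sH$ than expected. For $1\ll np^{\Delta/2}\ll(\log n)^{1/(h-2)}$ the answer is given by a Poisson tail \cite{hms}. (We write $a_n\ll b_n$ if $a_n/b_n\to0$.) For larger $p\ll1$, in the \emph{localized regime}, it is given by the cost of planting either a clique or a \emph{hub}, that is, a small set of vertices joined to all the others. Harel, Mousset, and Samotij \cite{hms} proved this for a large part of the regime, and Basak and Basu \cite{BB} proved the rest. Both arguments are long. The purpose of this paper is to prove the whole statement in a few pages.

We first fix the terms in which the result is stated.

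\begin{dfn}
A \emph{labelled copy} of $\sH$ in a graph $\sG$ is an injection $V(\sH)\to V(\sG)$ that maps edges to edges. The number of these is denoted by $N(\sH,\sG)$.
\end{dfn}

The independence polynomial of $\sH$ is $P_\sH(x):=\sum_I x^{|I|}$, where $I$ runs over the independent sets of $\sH$, including the empty set. Given $\delta>0$, let $\theta_\sH$ be the positive root of $P_\sH(\theta)=1+\delta$. Writing $e(\cdot)$ for the number of edges, put
\[
\UT(\sH,\delta):=\big\{N(\sH,\G(n,p))\ge(1+\delta)n^hp^{e(\sH)}\big\}.
\]

\begin{thm}[Basak and Basu \cite{BB}]\label{thm:main}
Let $\sH$ be a connected $\Delta$-regular graph on $h$ vertices, where $\Delta\ge2$, and let $\delta>0$. Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}-\frac{\log\P(\UT(\sH,\delta))}{n^2p^\Delta\log(1/p)}=
\begin{cases}
\min\{\theta_\sH,\frac12\delta^{2/h}\}&\text{if } n^{1/2}\ll np^{\Delta/2}\ll n,\\[2pt]
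\frac12\delta^{2/h}&\text{if }(\log n)^{1/(h-2)}\ll np^{\Delta/2}\ll n^{1/2}.
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}
In \cite{BB} the range $p\ge n^{-1/\Delta-o(1)}$ is quoted from \cite{hms}, which in turn relies on the solution of a variational problem in \cite{BGLZ}. We prove both lines of \eqref{eq:main} in full and assume no result from these three papers.
\end{rmk}

\subsection{Background and related results}\label{sec:background}
Early work on the problem is surveyed in \cite{JR}. Janson, Oleszkiewicz, and Ruci\'nski \cite{jor} used high moments to find the logarithm of the tail probability up to a factor of order $\log(1/p)$. For triangles this factor was removed in \cite{Ch,DK}. Sharp asymptotics were first expressed through a variational problem, for fixed $p$ in \cite{CV} and for polynomially small $p$ in \cite{chd,eld,cod,aug}. The sparse variational problem was solved in \cite{LZ,BGLZ}.

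The method of \cite{hms} bounds the tail by the probability that $\G(n,p)$ contains a \emph{core}. This is a small graph whose presence raises the expected count sufficiently, and in which every edge makes a noticeable contribution. A union bound finishes the proof if there are only $p^{-o(m)}$ cores with $m$ edges, a property called \emph{entropic stability}. The property fails for bipartite $\sH$ when $p$ is well below $n^{-1/\Delta}$. Basak and Basu overcame this by passing to a second class of cores, treating bipartite and non-bipartite $\sH$ separately, and decomposing cores along a blown-up path. To reach the Poisson threshold they added a chaining argument over the number of edges, supported by counts of paths and cycles.

Our proof keeps the reduction to cores and the planting argument of \cite{hms}, and then takes a single union bound. Three things make this possible.

\begin{enumerate}
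\item[(1)] For small $p$ we measure a core by its \emph{excess} $\xi(\sG):=\sum_u(\deg_\sG(u)-\Delta)_+$. We show that in the classical bound $N(\sH,\sG)\le(2e(\sG))^{h/2}$ one may replace $2e(\sG)$ by $\xi(\sG)$, with a negligible error. The excess of such a core is also comparable to its number of edges, which makes chaining unnecessary.
\item[(2)] One decomposition lemma, valid for every $\sH$ and throughout the regime, yields both this inequality and the constant $\theta_\sH$. It comes from comparing two measures on pairs of vertices.
\item[(3)] One of these measures depends only on the degree sequence. As a result the cores can be counted in one step, with no dyadic decomposition.
\end{enumerate}

Several ingredients are due to others. Finner's inequality \cite{Fin} was brought to this subject by Lubetzky and Zhao \cite{LZ0}. For a single edge, Lemma \ref{lem:weight} below is an estimate of Basu Roy Chowdhury \cite{BRC}, and unweighted versions of it are in \cite{hms}. The paper \cite{BRC} finds the order of the logarithmic tail at $p=n^{-2/\Delta}$. Extending an idea used for triangles in \cite{GHN}, it also uses the fact that a connected union of copies of $\sH$, other than a single copy, has excess comparable to its number of edges. Choosing a degree threshold by the pigeonhole principle is a device of \cite{BGLZ,BB}. The matching argument at the end of Section \ref{sec:extremal} is adapted from \cite[Section 4.2]{BB}, where a form of the excess inequality is proved for certain bipartite host graphs.

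More recent work treats irregular graphs \cite{BK1,CHMS} and random regular graphs \cite{BK2}. In particular, the variational problem of \cite{CHMS} weighs the cost of the edges of a core against the number of choices for its vertices, as our union bound does.

\section{Preliminaries and proof outline}\label{sec:outline}

Write $X:=N(\sH,\G(n,p))$ and $\UT:=\UT(\sH,\delta)$, and set
\[
r:=np^\Delta,\qquad M:=n^2p^\Delta,\qquad L:=\log(1/p),\qquad \mu:=n^hp^{e(\sH)}=M^{h/2}.
\]
The two lines of \eqref{eq:main} correspond to $r\to\infty$ and $r\to0$. In both we have $M\ge1$ eventually, so $L\le\log n$, and hence
\begin{equation}\label{eq:hyp}
L\to\infty,\qquad M\to\infty,\qquad \mu/(ML)\to\infty.
\end{equation}
We always take $n$ large, and all asymptotic estimates are uniform over the graphs considered.

From now on $\sG$ denotes a graph with vertex set $[n]$. We write $d(u)$ for its degrees and $k(\sG)$ for its number of non-isolated vertices. For $(u,v)\in[n]^2$ let $A(u,v):=1$ if $uv\in E(\sG)$, and $A(u,v):=p$ otherwise. A \emph{placement} is an injection $\varphi:V(\sH)\to[n]$. It \emph{uses} the pair $(u,v)$ if $u$ and $v$ are the images of adjacent vertices, and its \emph{weight} is $\prod_{xy\in E(\sH)}A(\varphi(x),\varphi(y))$. The total weight of all placements is
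\[
\E_\sG[X]:=\E[X\mid\sG\subset\G(n,p)].
\]
Put $w(u):=d(u)+r$ and $S:=\sum_uw(u)=2e(\sG)+M$, and define two measures on $[n]^2$ by
\[
\pi(u,v):=\frac{A(u,v)^\Delta}{S},\qquad \nu(u,v):=\frac{w(u)w(v)}{S^2}.
\]
The total mass of $\nu$ is one. That of $\pi$ is at most one, because $\sum_vA(u,v)^\Delta\le w(u)$. The next lemma follows from H\"older's inequality and is proved in Appendix \ref{app:holder}.

\begin{lem}\label{lem:weight}
Every graph $\sG$ satisfies $N(\sH,\sG)\le(2e(\sG))^{h/2}$. Moreover, for every $B\subset[n]^2$, the placements that use a pair in $B$ have total weight at most
\[
\Delta h\,S^{h/2}\,\pi(B)^{1/\Delta}\,\nu(B)^{1-1/\Delta}.
\]
\end{lem}

\begin{cor}\label{cor:mixed}
Every graph $\sG$ satisfies $\E_\sG[X]\le\mu+N(\sH,\sG)+\Delta h\,r^{1/\Delta}S^{h/2}$.
\end{cor}

\begin{proof}
The placements that use no edge of $\sG$ contribute at most $\mu$, and those that use only edges of $\sG$ contribute $N(\sH,\sG)$. Since $\sH$ is connected, any other placement uses a non-edge $(u,v)$ with $d(u)>0$. The set of such pairs has $\pi$-measure at most $k(\sG)np^\Delta/S\le r$.
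\end{proof}

Let $\rho$ denote the right side of \eqref{eq:main}, and fix $c\in(0,\rho)$. Our main task is to show that $\P(\UT)\le p^{(c-o(1))M}$. Choose $\vep>0$ so small that
\begin{equation}\label{eq:eps}
(2c)^{h/2}\le\delta-4\vep,\qquad\text{and, if } r\to\infty,\text{ also}\quad P_\sH(c)\le1+\delta-4\vep.
\end{equation}
Set
\[
C:=\frac{2c(1+\delta)e(\sH)}{\vep},\qquad \lambda:=\frac{\vep\mu}{CML}.
\]
By \eqref{eq:hyp} we have $\lambda\to\infty$. Implicit constants may depend on $\sH$, $\delta$, $c$, and $\vep$.

\begin{dfn}[Seed graph]
A graph $\sG$ is a \emph{seed} if $e(\sG)\le CML$ and $\E_\sG[X]\ge(1+\delta-\vep)\mu$.
\end{dfn}

Call $p$ \emph{very sparse} if $r<L^{-\Delta h}$, and define
\[
\Phi(\sG):=\begin{cases}N(\sH,\sG)&\text{if $p$ is very sparse},\\ \E_\sG[X]-\mu&\text{otherwise.}\end{cases}
\]

\begin{dfn}[Core graph]
A graph $\sG$ is a \emph{core} if
\begin{enumerate}
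\item[(C1)] $\Phi(\sG)\ge(\delta-3\vep)\mu$,
\item[(C2)] $e(\sG)\le CML$,
\item[(C3)] deleting any one edge of $\sG$ lowers $\Phi$ by at least $\lambda$.
\end{enumerate}
\end{dfn}

We shall see that there are at most $r^{-k}L^{O(m)}$ cores with $m$ edges and $k$ non-isolated vertices. If $p$ is not very sparse, this is $p^{-o(m)}$, and it suffices to know that $m\ge cM$. If $p$ is very sparse, the factor $r^{-k}$ can matter, but it is at most $p^{-\Delta k/2}$. The expected number of these cores in $\G(n,p)$ is then at most $p^{m-\Delta k/2}L^{O(m)}$, and the exponent $m-\Delta k/2$ is half of the excess $\xi(\sG)$. So we need the excess to be at least $2cM$ and of order $m$.

The standard obstacle to entropic stability illustrates this. For $\sH=C_4$, the graph $K_{2,s}$ has $2s$ edges and about $4s^2$ labelled copies of $\sH$. A clique with as many copies has only about $s$ edges. However, both graphs have excess about $2s$.

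\subsection*{Outline of the rest of the paper}
Section \ref{sec:proof} derives Theorem \ref{thm:main} from two propositions on the size and the number of cores. These are proved in Section \ref{sec:cores} with the help of an extremal estimate, which is the subject of Section \ref{sec:extremal}. Appendix \ref{app:holder} contains the proof of Lemma \ref{lem:weight}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We start with the lower bound on the probability.

\begin{prop}\label{prop:lower}
For every fixed $\kappa>\rho$ we have $\P(\UT)\ge p^{(\kappa+o(1))M}$.
\end{prop}

\begin{proof}
Suppose first that $(2\kappa)^{h/2}>\delta$. Let $\sG$ be a clique on $s=\lfloor\sqrt{2\kappa M}\rfloor$ vertices, so that $1\ll s\ll n$. The placements inside the clique and those avoiding it give $\E_\sG[X]\ge(1+(2\kappa)^{h/2}-o(1))\mu$.

Otherwise $r\to\infty$ and $P_\sH(\kappa)>1+\delta$. Let $\sG$ join a set of $s=\lfloor\kappa r\rfloor$ vertices to all other vertices; again $1\ll s\ll n$. For an independent set $I$ of $\sH$, the placements that send exactly $I$ into this set have total weight
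\[
(1-o(1))s^{|I|}n^{h-|I|}p^{e(\sH)-\Delta|I|}=(1-o(1))\kappa^{|I|}\mu.
\]
Hence $\E_\sG[X]\ge(P_\sH(\kappa)-o(1))\mu$.

In both cases $e(\sG)\le\kappa M$ and $\E_\sG[X]\ge(1+\delta+\eta)\mu$ for some fixed $\eta>0$. Since $X\le n^h$, we also have $\E_\sG[X]\le(1+\delta)\mu+n^h\,\P(\UT\mid\sG\subset\G(n,p))$. It follows that $\P(\UT)\ge\eta p^{e(\sH)}p^{\kappa M}$, which is enough because $M\to\infty$.
\end{proof}

The upper bound begins with the moment argument of \cite{jor,hms}.

\begin{lem}\label{lem:reduction}
We have $\P(\UT)\le p^{cM}+\P(\G(n,p)\text{ contains a core})$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the event that $\G(n,p)$ contains no seed, and let $\ell:=\lfloor CML/e(\sH)\rfloor$. Given placements $\varphi_1,\dots,\varphi_\ell$, let $\sG_j$ be the union of the images of $\sH$ under the first $j$ of them. Then $\E[X^\ell\mathbf 1_{\mathcal N}]\le\sum p^{e(\sG_\ell)}$, where the sum is over the sequences for which none of $\sG_0,\dots,\sG_{\ell-1}$ is a seed. Each $\sG_j$ has at most $CML$ edges. So if $\sG_{j-1}$ is not a seed, then
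\[
\sum_{\varphi_j}p^{e(\sG_j)}=p^{e(\sG_{j-1})}\,\E_{\sG_{j-1}}[X]\le p^{e(\sG_{j-1})}(1+\delta-\vep)\mu.
\]
Summing over $\varphi_\ell,\dots,\varphi_1$ in this order gives $\E[X^\ell\mathbf 1_{\mathcal N}]\le((1+\delta-\vep)\mu)^\ell$. By Markov's inequality and the choice of $C$,
\[
\P(\UT\cap\mathcal N)\le\exp(-\vep\ell/(1+\delta))\le p^{cM}.
\]

It remains to find a core inside each seed $\sG$. We have $\Phi(\sG)\ge(\delta-2\vep)\mu$. This is immediate unless $p$ is very sparse. In that case it follows from Corollary \ref{cor:mixed}, whose last term is $O(L^{-h}(ML)^{h/2})=o(\mu)$. Now delete edges one at a time for as long as some deletion lowers $\Phi$ by less than $\lambda$. The total loss is at most $\lambda CML=\vep\mu$, so the final graph is a core.
\end{proof}

The next two propositions are proved in Section \ref{sec:cores}.

\begin{prop}\label{prop:size}
Every core $\sG$ has $e(\sG)\ge cM$. If $p$ is very sparse, then also
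\[
2e(\sG)-\Delta k(\sG)=\xi(\sG)\ge2cM\qquad\text{and}\qquad e(\sG)=O(\xi(\sG)).
\]
\end{prop}

\begin{prop}\label{prop:count}
There are at most $r^{-k}L^{O(m)}$ cores $\sG$ with $e(\sG)=m$ and $k(\sG)=k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Propositions \ref{prop:size} and \ref{prop:count})]
Fix a pair $(m,k)$ that is realized by some core. Let $q$ be the probability that $\G(n,p)$ contains a core with these parameters, so that $q\le r^{-k}L^{O(m)}p^m$. Note that $L=p^{-o(1)}$.

If $p$ is not very sparse, then $r^{-k}\le L^{2\Delta hm}$ because $k\le2m$. Hence $q\le p^{(1-o(1))m}$.

If $p$ is very sparse, put $\xi:=2m-\Delta k$. Since $r=p^{\Delta/2}\sqrt M\ge p^{\Delta/2}$ and $m=O(\xi)$, we get $q\le p^{\xi/2}L^{O(\xi)}=p^{(1-o(1))\xi/2}$.

In both cases Proposition \ref{prop:size} gives $q\le p^{(c-o(1))M}$. By (C2) there are $O((ML)^2)=p^{-o(M)}$ pairs $(m,k)$, so Lemma \ref{lem:reduction} yields $\P(\UT)\le p^{(c-o(1))M}$. Letting $c\uparrow\rho$ here and $\kappa\downarrow\rho$ in Proposition \ref{prop:lower} proves \eqref{eq:main}.
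\end{proof}

\section{The size and the entropy of core graphs}\label{sec:cores}

\subsection{Lower bounds on the number of edges and the excess}
The constants in \eqref{eq:main} come from the following deterministic estimate, which we prove in Section \ref{sec:extremal}.

\begin{prop}\label{prop:extremal}
Fix $\kappa>0$. Every graph $\sG$ with $e(\sG)\le\kappa M$ satisfies
\begin{enumerate}
\item[(a)] $\E_\sG[X]\le\max\{P_\sH(\kappa),\,1+(2\kappa)^{h/2}\}\,\mu+o(\mu)$,
\item[(b)] $N(\sH,\sG)\le\xi(\sG)^{h/2}+o(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:size} (assuming Proposition \ref{prop:extremal})]
Suppose that $e(\sG)<cM$. If $r\to\infty$ we apply Proposition \ref{prop:extremal}(a). If $r\to0$ we apply Corollary \ref{cor:mixed} and the bound $N(\sH,\sG)\le(2e(\sG))^{h/2}$. In either case \eqref{eq:eps} gives $\Phi(\sG)\le(\delta-4\vep+o(1))\mu$, contrary to (C1).

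Now let $p$ be very sparse. By (C3), each edge of $\sG$ lies in at least $\lambda>h!$ labelled copies of $\sH$. In particular every non-isolated vertex has degree at least $\Delta$, so $\xi(\sG)=2e(\sG)-\Delta k(\sG)$.

Let $Q:=\{u:d(u)>\Delta\}$. Every copy of $\sH$ in $\sG$ meets $Q$. Indeed, a copy avoiding $Q$ would be a component of $\sG$, and its edges would lie in at most $h!$ labelled copies. Thus every non-isolated vertex is at distance less than $h$ from $Q$. A shortest path to it from $Q$ visits only vertices of degree $\Delta$ after its starting point. At most $\Delta^hd(u)$ such paths, including the trivial one, start at a given $u\in Q$. Therefore
\[
k(\sG)\le\Delta^h\sum_{u\in Q}d(u)\le\Delta^h(\Delta+1)\,\xi(\sG),
\]
and so $2e(\sG)=\xi(\sG)+\Delta k(\sG)=O(\xi(\sG))$.

Finally, if $\xi(\sG)<2cM$, then $e(\sG)=O(M)$. Proposition \ref{prop:extremal}(b) and \eqref{eq:eps} then give $N(\sH,\sG)\le(\delta-4\vep+o(1))\mu$, again contrary to (C1).
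\end{proof}

\begin{rmk}
The inequality $\lambda>h!$ is the only place where we need $np^{\Delta/2}\gg(\log n)^{1/(h-2)}$ and not just $np^{\Delta/2}\gg1$.
\end{rmk}

\subsection{Counting core graphs by their degree sequences}

\begin{proof}[Proof of Proposition \ref{prop:count}]
By Proposition \ref{prop:size} and (C2) we may assume that $cM\le m\le CML$. Then $S=2m+M$ is both $O(m)$ and $O(ML)$. A degree sequence is specified by its support and a composition of $2m$. So the number of possible degree sequences is at most
\begin{equation}\label{eq:degrees}
\binom nk4^m\le r^{-k}\,\frac{M^k}{k!}\,4^m\le r^{-k}e^M4^m=r^{-k}e^{O(m)}.
\end{equation}

Fix one of them; it determines $\nu$. Let $uv$ be an edge of a core with this degree sequence. Deleting $uv$ lowers $\Phi$ by at most the total weight of the placements that use $(u,v)$. Since $\pi(u,v)=1/S$, condition (C3) and Lemma \ref{lem:weight} give
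\[
\frac{\vep M^{h/2-1}}{CL}=\lambda\le\Delta h\,S^{h/2-1}\big(S\nu(u,v)\big)^{1-1/\Delta}.
\]
As $S=O(ML)$ and $1-1/\Delta\ge1/2$, it follows that $\nu(u,v)\ge\gamma/(SL^h)$ for a constant $\gamma>0$. Because $\nu$ is a probability measure, at most $SL^h/\gamma=O(mL^h)$ pairs satisfy this inequality. The core consists of $m$ of these pairs. By the bound $\binom Nm\le(eN/m)^m$, it can be chosen in $L^{O(m)}$ ways. Multiplying by \eqref{eq:degrees} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:extremal}}\label{sec:extremal}

In this section $e(\sG)\le\kappa M$, so that $M\le S\le(2\kappa+1)M$. We fix an integer $K\ge2\Delta$ and prove (a) and (b), for all large $n$, with $O(K^{-1/\Delta}\mu)$ in place of $o(\mu)$. The implicit constants depend only on $\sH$ and $\kappa$. Since $K$ is arbitrary, this suffices.

\subsection{Decomposition of the vertex set}
By Lemma \ref{lem:weight}, we may ignore the pairs at which $\pi$ and $\nu$ are far apart. This leaves only two kinds of placements.

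\begin{lem}\label{lem:decomposition}
There is a partition $[n]=U\cup W$, with $d(u)\ge K$ for all $u\in W$, that has the following property. Outside a family of total weight $O(K^{-1/\Delta}\mu)$, every placement $\varphi$ is of one of two types.
\begin{itemize}
\item \emph{Clique type:} $\varphi$ is a labelled copy of $\sH$ in $\sG[W]$.
\item \emph{Hub type:} $I:=\varphi^{-1}(W)$ is an independent set of $\sH$, possibly empty, and an edge of $\sH$ is mapped to an edge of $\sG$ if and only if it meets $I$.
\end{itemize}
\end{lem}

\begin{proof}
As $\tau$ runs over the values $K^{2j+1}(1+S/n)$ with $0\le j<K$, the sets
\[
Z:=\{u:\tau<w(u)\le K^2\tau\}
\]
are disjoint. Choose $\tau$ so that $\sum_{u\in Z}w(u)\le S/K$. Let $U:=\{u:w(u)\le\tau\}$ and $W:=[n]\setminus U$. Since $S/n\ge r$, the vertices of $W$ have degree at least $K$. Since $S\to\infty$ and $S/n^2\to0$, we have $\tau^2<S/K$ for large $n$.

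Consider the sets of pairs
\[
B_1:=\{\pi<\nu/K\},\qquad B_2:=\{\nu<\pi/K\},\qquad B_3:=Z\times[n].
\]
Each of $\pi(B_1)$, $\nu(B_2)$, and $\nu(B_3)$ is at most $1/K$. By Lemma \ref{lem:weight}, the placements that use a pair from one of these sets have total weight at most $3\Delta hK^{-1/\Delta}S^{h/2}$.

Let $\varphi$ be any other placement. Its image avoids $Z$, and every pair $(u,v)$ that it uses satisfies
\begin{equation}\label{eq:balanced}
K^{-1}SA(u,v)^\Delta\le w(u)w(v)\le KSA(u,v)^\Delta.
\end{equation}
If $uv\in E(\sG)$, then $w(u)w(v)>\tau^2$, so $u$ or $v$ lies in $W$. If $uv\notin E(\sG)$, then $w(v)\ge r$ gives $w(u)\le KSp^\Delta/r=KS/n\le\tau$, so $u\in U$, and likewise $v\in U$. Thus the edges of $\sH$ that are mapped to edges of $\sG$ are exactly those that meet $I=\varphi^{-1}(W)$.

It remains to show that $I$ is either independent or all of $V(\sH)$. Suppose it is neither. Take a component of $\sH[I]$ that contains an edge. Since $\sH$ is connected, some vertex $y$ of this component has a neighbor $x\notin I$. It also has a neighbor $z\in I$. Both $xy$ and $yz$ are mapped to edges of $\sG$, so \eqref{eq:balanced} gives
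\[
\tau<w(\varphi(z))\le\frac{KS}{w(\varphi(y))}\le K^2w(\varphi(x))\le K^2\tau.
\]
Hence $\varphi(z)\in Z$, a contradiction.
\end{proof}

\subsection{Counting placements of the two types}
Let $a:=e(\sG[W])$, and let $b$ be the number of edges of $\sG$ between $U$ and $W$. By Lemma \ref{lem:weight} there are at most $(2a)^{h/2}$ placements of clique type, each of weight one.

Since $\sH$ is regular, every set of its vertices has at least as many neighbors as elements. By Hall's theorem, each independent set $I$ can therefore be matched into $V(\sH)\setminus I$. Fix such a matching for each $I$. A placement of hub type with $\varphi^{-1}(W)=I$ sends each matching edge to one of the $b$ edges between $U$ and $W$, and the orientation is forced.

\begin{proof}[Proof of Proposition \ref{prop:extremal}(a)]
The placements of hub type with a given $I$ have total weight at most
\[
b^{|I|}\,n^{h-2|I|}\,p^{e(\sH)-\Delta|I|}=(b/M)^{|I|}\mu.
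\]
Put $\beta:=b/M\in[0,\kappa]$. Summing over $I$ and using $a+b\le\kappa M$, we obtain
\[
\E_\sG[X]/\mu\le P_\sH(\beta)+(2(\kappa-\beta))^{h/2}+O(K^{-1/\Delta}).
\]
The sum of the first two terms is convex in $\beta$, so it is largest at $\beta=0$ or at $\beta=\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}(b)]
Write $\xi(\sG)=\xi_U+\xi_W$ for the contributions of $U$ and $W$. We claim that at most $(b+\xi_U)^{h/2}$ labelled copies of $\sH$ in $\sG$ are of hub type.

For such a copy, the independent set $I$ meets every edge of $\sH$. Hence $\sH$ is bipartite, $I$ is one of its two classes, and the matching of $I$ is perfect. Fix $I$ and one matching edge $xy$ with $y\in I$. The images of the other matching edges can be chosen in at most $b^{h/2-1}$ ways. This fixes the images of the $\Delta-1$ neighbors of $x$ other than $y$. The vertex $u=\varphi(x)\in U$ must be adjacent to all of them, and $\varphi(y)$ must be a further neighbor of $u$ in $W$. If $d_W(u)$ denotes the number of neighbors of $u$ in $W$, this leaves at most $\sum_{u\in U}(d_W(u)-\Delta+1)_+$ choices for $(\varphi(x),\varphi(y))$.

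Since $\Delta\ge2$, every integer $d\ge0$ satisfies $2(d-\Delta+1)_+\le d+(d-\Delta)_+$. Allowing for both choices of $I$, the number of copies of hub type is therefore at most
\[
b^{h/2-1}\sum_{u\in U}2\big(d_W(u)-\Delta+1\big)_+\le b^{h/2-1}(b+\xi_U)\le(b+\xi_U)^{h/2},
\]
as claimed.

The two types together thus account for at most $(2a)^{h/2}+(b+\xi_U)^{h/2}\le(2a+b+\xi_U)^{h/2}$ copies. All degrees in $W$ are at least $K$, so
\[
2a+b=\sum_{u\in W}d(u)\le\frac{\xi_W}{1-\Delta/K}.
\]
Using $\xi(\sG)\le2\kappa M$, we conclude that
\[
N(\sH,\sG)\le\Big(\frac{\xi(\sG)}{1-\Delta/K}\Big)^{h/2}+O(K^{-1/\Delta}\mu)=\xi(\sG)^{h/2}+O(K^{-1/\Delta}\mu).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:weight}}\label{app:holder}

Orient the edges of $\sH$ arbitrarily, and attach a function $f_{xy}:[n]^2\to[0,\infty)$ to each edge $xy$. Finner's inequality \cite{Fin} states in this case that
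\begin{equation}\label{eq:finner}
\sum_{\varphi:V(\sH)\to[n]}\ \prod_{xy\in E(\sH)}f_{xy}(\varphi(x),\varphi(y))\le\prod_{xy\in E(\sH)}\Big(\sum_{s,t\in[n]}f_{xy}(s,t)^\Delta\Big)^{1/\Delta}.
\end{equation}
To prove it, sum over the variables $\varphi(x)$ one at a time. Each variable occurs in exactly $\Delta$ factors, and H\"older's inequality replaces each of these factors by its $\ell^\Delta$-norm in that variable.

Taking every $f_{xy}$ to be the adjacency matrix of $\sG$ gives $N(\sH,\sG)\le(2e(\sG))^{h/2}$.

For the second assertion, fix $(u,v)\in B$ and an ordered pair $(x_0,y_0)$ of adjacent vertices of $\sH$. Let $g_{x_0}$ and $g_{y_0}$ be the indicator functions of $u$ and $v$, and let $g_x:=1$ for all other $x$. Apply \eqref{eq:finner} with $f_{xy}(s,t):=g_x(s)A(s,t)g_y(t)$. The sum of $f_{xy}^\Delta$ equals $A(u,v)^\Delta$ for the edge $x_0y_0$. It is at most $w(u)$ for the other $\Delta-1$ edges at $x_0$, at most $w(v)$ for the other $\Delta-1$ edges at $y_0$, and at most $S$ for the remaining edges. Hence the placements with $\varphi(x_0)=u$ and $\varphi(y_0)=v$ have total weight at most
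\[
\Big(A(u,v)^\Delta\,\big(w(u)w(v)\big)^{\Delta-1}\,S^{e(\sH)-2\Delta+1}\Big)^{1/\Delta}=S^{h/2}\,\pi(u,v)^{1/\Delta}\,\nu(u,v)^{1-1/\Delta}.
\]
By H\"older's inequality, the sum of this over $(u,v)\in B$ is at most $S^{h/2}\pi(B)^{1/\Delta}\nu(B)^{1-1/\Delta}$. There are $\Delta h$ choices of $(x_0,y_0)$, and the lemma follows. \qed

\end{document}
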